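\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,slashed}

\newcommand{\br}{\mathrm{Br}\,}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\li}{\mathrm{Li}_2}
\newcommand{\kmm}{K_L\to\mu^+\mu^-}
\newcommand{\kgg}{K_L\to\gamma\gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Electromagnetic corrections to the long--distance $\kmm$ amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absorptive part of the $\kmm$ amplitude is calculated at
next-to-leading order in QED, exactly in the muon mass and for an arbitrary
$K_L\to\gamma\gamma^*$ form factor. The corrections, dominated by the
$e^+e^-\gamma$ intermediate state, raise the unitarity bound by $3.2\%$, to
$\Gamma(\kmm)/\Gamma(\kgg)\geq(1.229\pm0.003)\times10^{-5}$. This shift is
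larger than the experimental error. Reading the data as photon inclusive, the
squared dispersive amplitude falls from $1.34\pm0.54$ to $0.47\pm0.55$. The
Standard Model prediction becomes
$\br(\kmm)=(7.65^{+0.41}_{-0.34})\times10^{-9}$, or
$(7.04^{+0.26}_{-0.18})\times10^{-9}$ if the sign of the $\kgg$ amplitude is
opposite to the usual one.
\end{abstract}

\maketitle

The rate of $\kmm$ is known to better than $2\%$, which makes it one of the
most precise measurements of a flavour--changing neutral current. It
constrains the $s\to d\mu^+\mu^-$ transition within the Standard Model (SM)
and in many of its extensions, provided that the much larger two--photon
amplitude can be removed.

The short--distance amplitude is under good control \cite{SD}, and most of
the theoretical work has gone into the dispersive part of the photon loop.
G\'omez Dumm and Pich \cite{GP} related it to $\eta\to\mu^+\mu^-$ in the
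large--$N_C$ limit. Form factors constrained by the Dalitz decays were used in
Refs.~\cite{DIP,IU}. The most precise result comes from the dispersive
analysis of Hoferichter, Hoid and Ruiz de Elvira \cite{HHR}, and a lattice
calculation is in progress \cite{lat}.

All these calculations are compared with experiment through the ratio
\begin{equation}
\label{R}
R\equiv\frac{\Gamma(\kmm(\gamma))}{\Gamma(\kgg)}
=2\beta\left(\frac{\alpha m}{\pi M}\right)^2\Omega\,|F|^2 ,
\end{equation}
where $m=m_\mu$, $M=M_{K_L}$ and $\beta=\sqrt{1-4m^2/M^2}$. The factor
$\Omega=1+O(\alpha)$, defined below, is usually set to one. We abbreviate
\[
y=\frac{1-\beta}{1+\beta},\qquad L=-\ln y,\qquad
w_\pm=\frac{1\pm\beta}{2},\qquad b=\frac{1+\beta^2}{\beta},\qquad
\zeta_2=\frac{\pi^2}{6}.
\]
The absorptive part is
\begin{equation}
\label{ImF}
\im F=-\frac{\pi L}{2\beta}\,(1+\delta)=-5.209\,(1+\delta),
\end{equation}
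where $\delta=0$ for the lowest--order $\gamma\gamma$ cut \cite{unit}. That
cut gives the familiar bound $R\geq1.195\times10^{-5}$, while the measured
value is \cite{E871,HHR}
\begin{equation}
\label{Rexp}
R=(1.250\pm0.024)\times10^{-5}.
\end{equation}

The information on $\re F$, and hence on short distances, lies in the $4\%$
difference between these two numbers. A value of $\delta$ of one or two per
cent would therefore matter. The $O(\alpha)$ part of $\delta$ is not included
in Refs.~\cite{GP,DIP,IU,HHR}. Dery {\it et al.}\ \cite{Dery} pointed out
that it could be calculated, and assigned a $1\%$ error to the rate for its
omission. We calculate it here and find an effect three times as large.

Radiative corrections to these decays have been studied before.
Bergstr\"om \cite{Berg} treated the meson--lepton vertex as local, and Dicus
and Repko \cite{DR} considered real emission from the absorptive photon loop.
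Closest to the present work is the two--loop $\pi^0\to e^+e^-$ amplitude of
Va\v{s}ko and Novotn\'y \cite{VN}, obtained with a constant form factor and a
single lepton flavour. In that limit our result should be contained in
theirs, although we have not compared the two term by term. The kaon decay
requires two further ingredients: a lepton in the loop much lighter than the
one in the final state, and a form factor that doubles across the physical
region. Unitarity allows both to be included without a hadronic model.

We assume CP conservation, so that the muons are in a ${}^1S_0$ state. As in
the analyses quoted above, we drop the $3\pi$ intermediate state, which has
been estimated to be negligible \cite{AFT}. The hadronic input to the QED
correction is then the measured form factor
$f(z)=c(zM^2,0)/c(0,0)$, with $c(q_1^2,q_2^2)$ the
$K_L\to\gamma^*\gamma^*$ amplitude.

The infrared divergences are regulated with a photon mass $\lambda$. Let $G$
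be the QED form factor of the local vertex
$\partial_\mu K_L\,\bar\mu\gamma^\mu\gamma_5\mu$. We write the decay
amplitude as ${\cal A}=G\,F$, up to the normalization implied by
Eq.~(\ref{R}), and we let $\Omega$ be the correction to the rate of the local
vertex, real photons included. Soft emission is universal \cite{Low}, so
Eq.~(\ref{R}) holds for photon energies below $E_0\ll M$, up to terms of
order $\alpha E_0/M$.

Unitarity expresses $\im{\cal A}$ as a sum over intermediate states. Three
photons cannot scatter into a $C=+1$ muon pair, and a $J=0$ state cannot
annihilate into a single photon. To relative order $\alpha$ this leaves the
states $\gamma\gamma$, $\mu^+\mu^-$ and $X\gamma$, where $X$ is a lepton pair
or a hadronic system. The $\mu^+\mu^-$ state contributes
$\delta_C\,\re{\cal A}$, with $\delta_C$ the $O(\alpha)$ phase shift in the
${}^1S_0$ wave. Since $\im G=\delta_C$, it cancels in ${\cal A}/G$. Thus
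\begin{equation}
\label{delta}
\delta=\delta_2+\delta_3+\delta_e+\delta_\mu+\delta_h .
\end{equation}
Here $\delta_2$ is the one--loop correction to the $\gamma\gamma$ cut, minus
$\re G-1$. The terms $\delta_e$, $\delta_\mu$ and $\delta_h$ come from states
$X\gamma$ in which $X$ annihilates into a photon. The term $\delta_3$ comes
from $\mu^+\mu^-\gamma$ states in which the muons scatter by photon exchange.

All of them follow from the amplitude for
$\gamma(k)\gamma^*(q)\to\mu^-(p)\mu^+(-p')$. We set $m=1$ and define
\begin{gather*}
P=k+q,\quad s=P^2,\quad k^2=0,\quad Q=q^2=zs,\quad \kappa=k\cdot P,\quad
\nu=\frac1{1-z},\\
a=p-k,\quad t=a^2,\quad \tau=1-t,\quad j=\nu\tau,\quad g=j^2/s .
\end{gather*}
The variable $\tau$ is linear in the cosine of the scattering angle and runs
between $\tau_\pm=\kappa(1\pm\beta)$. The transverse momentum
$p_\perp^2=j-g-1$ vanishes at both ends. The photon indices are contracted
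with the kaon vertex $E^{\mu\nu}\propto\varepsilon^{\mu\nu\rho\sigma}k_\rho
q_\sigma$, and the muon spins are projected with
$\Pi=(\slashed p'+1)\gamma_5(\slashed p+1)$. We normalize $E^{\mu\nu}$ so
that, for any vector $x$,
\begin{equation}
\label{alg}
\begin{split}
E^{\mu\nu}\gamma_\mu(\slashed x+1)\gamma_\nu&=\gamma_5\left[(x\cdot k)\slashed P
-(x\cdot P)\slashed k+\tfrac12[\slashed k,\slashed P]\right],\\
\gamma_\alpha\Pi\gamma^\alpha&=-2\gamma_5(s-\slashed P).
\end{split}
\end{equation}
A structure $Y_\nu$ placed at the vertex of the photon $q$ contributes
$4\kappa^2\{Y_\nu\}/\tau$, where
\[
\{Y_\nu\}\equiv-\frac1{4\kappa^2}\,E^{\mu\nu}\,
\tr\!\left[\Pi\,\gamma_\mu(\slashed a+1)Y_\nu\right].
\]
The traces we need are
\begin{equation}
\label{rules}
\begin{gathered}
\{\gamma_\nu\}=1,\qquad \{\slashed a\gamma_\nu\}=1+2g-j,\qquad
\{p'_\nu\}=\{\slashed a\,p'_\nu\}=-\tfrac12p_\perp^2,\\
\{\slashed q\gamma_\nu\}=1+g,\qquad
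\{\slashed a\slashed q\gamma_\nu\}=1+g-\tau .
\end{gathered}
\end{equation}
The projected amplitude, without vacuum polarization, can then be written as
\begin{equation}
\label{hdef}
\frac{4\kappa^2}{\tau}\left[1+\frac{\alpha}{4\pi}\,h(\tau,Q)\right].
\end{equation}
The crossed diagrams give an equal contribution after the angular
integration.

Two consequences follow from Eq.~(\ref{hdef}). First, the angular integral of
the tree amplitude is proportional to $\kappa L$, and phase space supplies
another factor $\kappa$. A cut with masses $(0,\sqrt Q)$ therefore has the
weight $(1-z)^2f(z)$ relative to the two--photon cut. Second, corrections to
the tree amplitude enter through the average
\[
\langle h\rangle=\frac1L\int_{\tau_-}^{\tau_+}\frac{d\tau}{\tau}\;h .
\]

The annihilation terms are now immediate. In either photon propagator one
replaces $\delta(Q)$ by $\omega_l/Q$, where $\omega_l$ is the leptonic
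spectral function:
\begin{equation}
\label{dl}
\delta_l=2\int\frac{dz}{z}\,(1-z)^2f(z)\,\omega_l(z),\qquad
\omega_l=\frac{\alpha}{2\pi}\,\sigma_l\left(1-\frac{\sigma_l^2}{3}\right),
\end{equation}
with $\sigma_l=\sqrt{1-4m_l^2/(zM^2)}$. The small phase of $f$ above the
$\pi\pi$ threshold is neglected. For electrons, up to powers of $m_e/M$,
\begin{equation}
\label{de}
\delta_e=\frac{2\alpha}{3\pi}\left[\ln\frac{M^2}{m_e^2}-\frac{19}{6}
+\int_0^1\frac{dz}{z}\,(1-z)^2\,[f(z)-1]\right].
\end{equation}
The logarithm is the running of $\alpha$. The photons in $\kgg$ couple with
$\alpha(0)$, whereas those in the loop couple at a scale far above $m_e$.
Equation~(\ref{de}) corrects the amplitude, so it enters the rate twice.

The other QED terms cannot be dropped in advance, since they contain
$L^2\simeq9$ and $\pi^2$. To compute them, let $l$ be the momentum of the
extra photon and put
\[
l_1=p+l,\quad l_2=a+l,\quad l_3=p'+l,\qquad
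D_0=l^2-\lambda^2,\quad D_i=l_i^2-1 .
\]
Loop integrals carry the measure $d^4l/(i\pi^2)$. The box diagram is
ultraviolet finite. By Eq.~(\ref{alg}), its numerator is
\begin{align}
\label{box}
&E^{\mu\nu}\,\tr\!\left[\gamma_\alpha\Pi\gamma^\alpha(\slashed l_1+1)\gamma_\mu
(\slashed l_2+1)\gamma_\nu(\slashed l_3+1)\right]\nonumber\\
&\quad=8(s-2)\kappa^2-4\kappa\,(2D_1D_3-D_1D_2-D_2D_3)-4QD_1(D_1-D_2-\kappa).
\end{align}
The correction to the vertex of the photon $q$ has the denominator
$D_0D_2D_3$ and, in four dimensions, the numerator
\begin{equation}
\label{vert}
-2\slashed l_3\gamma_\nu\slashed l_2+4(l_2+l_3)_\nu-2\gamma_\nu .
\end{equation}

We begin with real photons, $Q=0$ and $j=\tau$. The complete one--loop
amplitude is classical \cite{BF}, and only its projection is derived here.
Introduce Feynman parameters $x_2,x_3$ for $D_2,D_3$, with $v=1-x_2-x_3$ and
$\Delta=(1-v)^2+x_2v\tau$. The integrals $J_n=\int dx_2dx_3\,v^n/\Delta$ are
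\[
J_0=\frac{\zeta_2-\li(t)}{\tau},\qquad J_1=-\frac{\ln\tau}{t},\qquad
J_2=-\frac{(1+t)\ln\tau}{2t^2}-\frac1{2t},
\]
and an integration by parts gives
\[
\int dx_2dx_3\left(\ln\Delta+\frac{\tau x_2v}{\Delta}\right)
=-\frac12+\tau(J_1-J_2).
\]
In Eq.~(\ref{vert}) the loop momentum is shifted so that
$l_2\to vp'+(1-x_2)q$ and $l_3\to va-(1-x_3)q$. The rules (\ref{rules}) turn
the part independent of the loop momentum into
\[
N=6v-2+g(6v-2v^2)+\tau(2v^2-6v+2x_2v).
\]
Let $N_\epsilon$ denote the $\overline{\rm MS}$ pole. Each of the two vertex
diagrams, the mass--renormalized self--energy, the counterterms and the box
contribute respectively
\begin{align*}
h_V&=\int dx_2dx_3\left[2N_\epsilon-2\ln\Delta-4-N/\Delta\right]\\
&=N_\epsilon-1+2J_0+(4\tau-6)J_1-g(6J_1-2J_2),\\
h_\Sigma&=-N_\epsilon-2+2\tau J_2+(4J_1-2J_2)(2+2g-\tau),\\
h_Z&=-N_\epsilon-4-4\ln\lambda,\\
h_B&=2(s-2)\,\tau D+4gJ_1 .
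\end{align*}
In the last line $D$ is the scalar box, and the second term comes from the
two--point integrals left by Eq.~(\ref{box}). The poles and all terms
proportional to $g$ cancel in $2h_V+h_\Sigma+h_Z+h_B$, leaving
\begin{equation}
\label{h0}
h(\tau,0)=2(s-2)\,\tau D-4\ln\lambda-6+4J_0+\left(6+\frac2t\right)\ln\tau .
\end{equation}
The local vertex, renormalized on shell, is
\[
G=1+\frac{\alpha}{4\pi}\left[-2(s-2)\,C-2-4\ln\lambda\right],
\]
with $C$ the scalar triangle built from $D_0D_1D_3$. Both scalar integrals
are known \cite{BD}. Their real parts are given by
\begin{equation}
\label{CD}
\begin{split}
2(s-2)\,\tau\,\re D&=b\left[\frac{\pi^2}{2}-2L\ln\frac{\beta\tau}{\lambda}
+2\li(y)-2\li(-y)\right],\\
-2(s-2)\,\re C&=b\left[\frac{2\pi^2}{3}-\frac{L^2}{2}
-2L\ln\frac{1-y}{\lambda}+2\li(y)\right].
\end{split}
\end{equation}
Since $\tau_\pm=1/w_\mp$ at $Q=0$, the angular averages are
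\begin{gather*}
\langle\ln\tau\rangle=\tfrac12\ln s,\qquad
L\langle J_1\rangle=\li(w_+)-\li(w_-),\\
L\langle J_0\rangle=L\langle J_1\rangle+\zeta_2(w_+-2w_-)-\li(-y)
-\tfrac12w_-L^2 .
\end{gather*}
The photon mass cancels in
$\delta_2=(\alpha/4\pi)\re\langle h\rangle-(\re G-1)$. Using
$\ln s=L+2\ln(1+y)$ and $\beta=(1-y)/(1+y)$, we obtain
\begin{align}
\label{d2}
\delta_2=\frac{\alpha}{4\pi}\bigg\{&3\ln s-4
-b\left[\frac{L^2}{2}+\zeta_2+2\li(-y)\right]\nonumber\\
&+\frac2L\Big[\li(w_+)-\li(w_-)+2\zeta_2(w_+-2w_-)-2\li(-y)-w_-L^2\Big]\bigg\}.
\end{align}

We turn to $\delta_3$. It is given by Eq.~(\ref{dl}) with $\omega_l$ replaced
by $-(\alpha/4\pi^2)\langle{\rm Cut}\,h\rangle$, where the cut goes through
$D_2$ and $D_3$. Only the box and the vertex (\ref{vert}) have this cut, and
it is infrared finite. The cut replaces the integral over $1/(D_2D_3)$ by
$\pi\sigma$ times an average over directions in the rest frame of $q$, with
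$\sigma\equiv\sigma_\mu$. We denote that average by a bar and define
\begin{gather*}
L_\sigma=\ln\frac{1+\sigma}{1-\sigma},\qquad
\cL=\ln\frac{\beta+\sigma}{\beta-\sigma},\qquad
A=Q+\tau,\qquad H=\sqrt{A^2-4Q},\\
\Lambda=\ln\frac{A-4+\sigma H}{A-4-\sigma H},\qquad
U=\frac{\Lambda}{\sigma H},\qquad Z=\frac{(A-4)U-2}{H^2},\\
W=\sigma^2U-3(A-4)Z .
\end{gather*}
On the cut $l_{2,3}=n\pm q/2$, with $n$ purely spatial, and
\[
-2D_0=A-4+\sigma H\,\hat n\cdot\hat e,\qquad
D_1=\kappa\,(1-\sigma\,\hat n\cdot\hat k).
\]
Here $\hat e$ is the direction of the final $\mu^+$, and
$H\,\hat k\cdot\hat e=2j-A$. With $u=p'+Aq/(2Q)$, the averages are
\begin{gather*}
\overline{1/D_0}=-U,\qquad \overline{n^\mu/D_0}=-QZ\,u^\mu,\qquad
\tau\,\overline{1/(D_0D_1)}=-\frac{2\cL}{s\sigma\beta},\\
\overline{n^\mu n^\nu/D_0}=\frac{Q^2W}{2H^2}\,u^\mu u^\nu
+\frac Q8\left[\sigma^2U-(A-4)Z\right]
\left(g^{\mu\nu}-\frac{q^\mu q^\nu}{Q}\right).
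\end{gather*}
The third one follows by combining the two denominators, with the help of
$(A-4)^2-\sigma^2H^2=4\tau^2/Q$.

The box numerator (\ref{box}) reduces on the cut to
$8(s-2)\kappa^2-4QD_1(D_1-\kappa)$. The vertex numerator becomes
$-Q\gamma_\nu-4n_\nu\slashed n-\slashed q[\slashed n,\gamma_\nu]+8n_\nu$, and
Eq.~(\ref{rules}) gives $\{u_\nu\slashed u\}=\{u_\nu\}=-p_\perp^2/2$ and
$\{\slashed q[\slashed u,\gamma_\nu]\}=A-2-2g$. Hence
\begin{align*}
-\frac1\pi{\rm Cut}\,h_B&=2b\cL-\sigma Q\,\frac{\tau}{\kappa}\,(2j-A)Z,\\
-\frac1\pi{\rm Cut}\,h_V&=-\sigma Q\left[\Big(1-\frac{\sigma^2}{2}\Big)U
+\Big(\frac{3A}{2}-4-2g+4p_\perp^2\Big)Z+p_\perp^2\frac{QW}{H^2}\right].
\end{align*}

The integral over $\tau$ can be done in closed form. Denoting
$\partial/\partial\tau$ by a prime, one has $\Lambda'=-2Q\sigma/(\tau H)$,
from which
\begin{equation}
\label{ids}
\begin{gathered}
\frac{QW}{H^2}=-2Z-\tau Z',\qquad QZ=(\tau U)',\qquad
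\frac{QZ}{\tau}=U'+\frac U\tau,\\
\tau Z=U-\frac2\tau-\left[(Q\sigma^2+2\tau)U\right]',\qquad
\frac U\tau=-\frac{(\Lambda^2)'}{4Q\sigma^2}.
\end{gathered}
\end{equation}
We insert the first identity and integrate by parts. There is no boundary
term, because $p_\perp^2(\tau_\pm)=0$. The sum of the two cuts becomes
$2b\cL-\sigma Q\langle S\rangle$, where
\[
S=\Big(1-\frac{\sigma^2}{2}\Big)U+\left[\frac32Q\sigma^2
+\Big(\nu+\frac72\Big)\tau-\frac{2(\nu^2-1)}{Q}\,\tau^2\right]Z .
\]
The remaining identities give
\begin{align*}
\sigma QL\langle S\rangle={}&\left[-\frac{1+\sigma^2}{4\sigma}\,\Lambda^2
+\Big(\nu+\frac12\Big)\frac{(2\nu-1)Q\sigma^2+(4\nu-1)\tau}{H}\,\Lambda
\right]_{\tau_-}^{\tau_+}\\
&-2(\nu^2-1)(\Theta-2\sigma L),
\end{align*}
with $\Theta=\int_{\tau_-}^{\tau_+}\Lambda\,d\tau/H$. At $\tau=\tau_\pm$ one
has $H=s\,|w_\pm-zw_\mp|$ and $\Lambda=2\cL\mp L_\sigma$, and the fraction
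with denominator $H$ equals $2\beta\nu\pm1$. To evaluate $\Theta$, put
$A=2\sqrt Q\cosh\theta$. Then $d\tau/H=d\theta$, the limits are
$\theta=(L\mp\ln z)/2$, and
\[
\Lambda=2\ln\frac{\sinh(\theta/2+L_\sigma/4)}{\sinh(\theta/2-L_\sigma/4)} .
\]
It follows that
\[
\Theta=-L_\sigma\ln z+2\left[\li\Big(\frac{1-\beta}{1+\sigma}\Big)
-\li\Big(\frac{1-\beta}{1-\sigma}\Big)+\li\Big(\frac{1+\sigma}{1+\beta}\Big)
-\li\Big(\frac{1-\sigma}{1+\beta}\Big)\right].
\]
Collecting terms, we find
\begin{equation}
\label{d3}
\delta_3=\frac\alpha\pi\int_{4m^2/M^2}^1\frac{dz}{z}\,(1-z)^2f(z)\,\cK(z),
\end{equation}
\[
\cK=\left[b-\frac{1+\sigma^2}{\sigma}\frac{L_\sigma}{L}\right]\cL
+\frac{(2\nu+1)(\beta\nu L_\sigma-\cL)+(\nu^2-1)(\Theta-2\sigma L)}{L}.
\]
Equations (\ref{dl}), (\ref{d2}) and (\ref{d3}) are the complete $O(\alpha)$
correction from photonic and leptonic intermediate states. They involve
neither a counterterm nor the doubly virtual form factor.

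These expressions can be tested in four limits.
\begin{enumerate}
\item At threshold, Eqs.~(\ref{h0}) and (\ref{CD}) give
$\re h=\pi^2/\beta+\pi^2/2-10$. This is the Coulomb singularity plus the
known correction $(\alpha/\pi)(\pi^2/4-5)$ to the parapositronium width
\cite{HB}.
\item For $s,\tau\to0$ one has $\tau D\to\ln(\tau/\lambda)-1$, and so
$h\to2$. The amplitude is multiplied by $1+\alpha/2\pi$, which is the effect
of the Schwinger moment at the two vertices.
\item For $z\to1$ one has $\Theta\simeq(2\cL+2-L/\beta)/\nu$ and
$2\beta L_\sigma-2\sigma L\simeq[L(1-\beta^2)/\beta-2]/\nu$. The terms of
order $\nu^2$ and $\nu$ in $\cK$ then cancel, as they must for a soft photon.
\item For $L\to\infty$ and $f=1$, $\delta_2\to-\alpha L^2/4\pi$. Also
$\cK\to2L_\sigma(1-L_\sigma/L)$, so that $\delta_3\to\alpha L^2/3\pi$. The
sum $\alpha L^2/12\pi$ is the relative correction to the imaginary part of
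$L^2(1+\alpha L^2/24\pi)$ under $L\to L-i\pi$. This is the abelian double
logarithm found in Ref.~\cite{LP} for the analogous scalar operator.
\end{enumerate}

For the numerical evaluation we use $\beta=0.90535$, $L=3.0023$ and the fit
to the Dalitz decays \cite{DIP,HHR},
\[
f(z)=1+(1.69\pm0.08)\,\frac{z}{2.43-z}.
\]
The integral in Eq.~(\ref{de}) is then $0.261$. The integrands of
$\delta_\mu$ and $\delta_3$, written with $dz/z=\sigma\,dL_\sigma$, are listed
in Table~\ref{tab:int}. They vanish with zero slope at both ends, so the
trapezoidal rule suffices. For $\delta_\mu$ with $f=1$ it gives
$0.2741\,\alpha/\pi$, against the exact $0.2744\,\alpha/\pi$. We obtain
\begin{equation}
\label{num}
\delta_e+\delta_\mu+\delta_3+\delta_2=(7.24+0.36+1.05-1.07)\,\frac\alpha\pi
=(1.76\pm0.04)\%.
\end{equation}
The two photon--exchange terms almost cancel. The deviation of $f$ from one
contributes only $0.49\,\alpha/\pi$, so a $20\%$ error on it amounts to
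$0.02\%$. The leading $O(\alpha^2)$ logarithm, $3\delta_e^2/4$, is also
$0.02\%$. The error in Eq.~(\ref{num}) is the sum of these two estimates.

The hadronic term comes from the $\pi^+\pi^-\gamma$ state. The states
$\pi^0\gamma\gamma$ and $3\pi\gamma$ have a much smaller spectral weight and
are dropped. Equation~(\ref{dl}) applies with
$\omega_\pi=(\alpha/12\pi)\sigma_\pi^3|F_\pi^V|^2$, and with $f$ replaced by
the real part of a reduced $P$--wave amplitude $f_{\pi\pi}$. The
corresponding rate, in units of $\Gamma(\kgg)$, is
$2\int(dz/z)(1-z)^3\omega_\pi|f_{\pi\pi}|^2$. It cannot exceed the measured
direct--emission ratio, $0.052$ \cite{HHR}. The Schwarz inequality gives
\[
\delta_h^2\leq0.052\times2\int\frac{dz}{z}\,(1-z)\,\omega_\pi
\approx(2\times10^{-3})^2 ,
\]
where $F_\pi^V$ has been approximated by the $\rho$ pole. The dispersive
evaluation of Ref.~\cite{HHR}, $\im F=-5.20$, lies within this range and
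corresponds to $\delta_h=-(0.17\pm0.10)\%$, where the error allows for the
rounding. Adopting it, we find
\begin{equation}
\label{Imfinal}
\im F=-5.292\pm0.006 .
\end{equation}

It remains to specify $\Omega$, which is known \cite{Berg,DH}. For photon
energies below $E_0$,
\[
\Omega(E_0)=1+\frac\alpha\pi\bigg\{(bL-2)\ln\frac{2E_0}{m}+\frac L\beta-1
+b\Big[\zeta_2-\frac{L^2}{2}-2L\ln(1-y)+2\li(y)\Big]\bigg\}.
\]
If the rate is extrapolated to all photon energies with the bremsstrahlung
spectrum of the local vertex, the Dalitz process being excluded, then
\begin{align*}
\Omega=1+\frac\alpha\pi\bigg\{&b\left[4\li(y)+2\li(-y)+3L\ln w_+-2L\ln\beta\right]
-3\ln s-4\ln\beta\\
&+\frac{19+2\beta^2+3\beta^4}{16\beta}\,L+\frac38(7-\beta^2)\bigg\}=0.9968 .
\end{align*}
For this photon--inclusive rate the unitarity bound reads
\begin{equation}
\label{bound}
R\geq(1.229\pm0.003)\times10^{-5}.
\end{equation}
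The QED corrections raise it by $3.2\%$, which is $1.6$ times the error in
Eq.~(\ref{Rexp}).

To compare with the data we take Eq.~(\ref{Rexp}) to be photon inclusive in
the sense just defined, with $\Gamma(\kgg)$ free of Dalitz pairs. This is an
assumption about the experimental analyses, which we have not been able to
verify. It does not affect Eqs.~(\ref{num})--(\ref{bound}), but it does affect
the comparison. A change of $1\%$ in $R/\Omega$ moves $(\re F)^2$ by $0.28$.
For example, an uncorrected cut at $E_0=10$~MeV would give $\Omega=0.978$ and
raise $(\re F)^2$ by $0.5$. Part of that would be compensated by the same
omission in the $\pi^+\pi^-$ normalization mode.

With this convention $|F|^2=28.47\pm0.55$, and therefore
\begin{equation}
\label{ReF}
(\re F)^2=0.47\pm0.55,\qquad |\re F|<1.08\quad(90\%\ {\rm C.L.}).
\end{equation}
The limit is the central value of $(\re F)^2$ plus $1.28$ standard
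deviations, as in Ref.~\cite{IU}. Without the QED corrections the same data
give $|\re F|=1.16\pm0.24$ \cite{HHR}, a value that Eq.~(\ref{ReF})
supersedes. The data no longer show evidence for a dispersive amplitude, and
the two solutions for $\re F$ merge. In the notation of Ref.~\cite{GP},
$\re F=\chi(M_\rho)-\delta\chi_{\rm SD}-2.62$, and the allowed range is the
single interval
\[
1.5<\chi(M_\rho)-\delta\chi_{\rm SD}<3.7 .
\]

The SM prediction requires a theoretical value of $\re F$. For the sign of
the $\kgg$ amplitude favoured by large--$N_C$ arguments \cite{GP,IU}, the
long-- and short--distance terms are $-0.16\pm0.38$ and $-1.80\pm0.06$
\cite{HHR}. For the opposite sign they are $-0.66\pm0.38$, as quoted in
Ref.~\cite{DL}, and $+1.80\pm0.06$. We have not calculated the $O(\alpha)$
correction to the long--distance part of $\re F$, which depends on hadronic
matrix elements that have not been measured. Its only term enhanced by
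$\ln m_e$ is a rescaling by about $1+\delta_e$, which is negligible here. We
expect the rest to be a few times $0.01$, well below the quoted errors. With
$\br(\kgg)=(5.47\pm0.04)\times10^{-4}$, we get
\begin{equation}
\label{SM}
\br(\kmm)_{\rm SM}=\begin{cases}
(7.65^{+0.41}_{-0.34})\times10^{-9}, & \re F=-1.96\pm0.39,\\[2pt]
(7.04^{+0.26}_{-0.18})\times10^{-9}, & \re F=+1.14\pm0.39 .
\end{cases}
\end{equation}
The measured value is $(6.84\pm0.11)\times10^{-9}$. To quantify the agreement
we minimize
\[
\left(\frac{x^2-0.47}{0.55}\right)^2+\left(\frac{x-\re F}{0.39}\right)^2
\]
over $x$. For the large--$N_C$ sign the discrepancy grows from $1.8\sigma$ to
$2.6\sigma$, while the opposite sign is consistent with the data at
$0.9\sigma$. Table~\ref{tab:res} collects the results.

The correction also changes the phase $\varphi_0$ of the $K_L$--$K_S$
interference in $K\to\mu^+\mu^-$, which obeys
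$\cos^2\varphi_0=(\im F)^2/|F|^2$ \cite{Dery}. The factor $G$ is common to
both $S$--wave amplitudes and drops out, so that
\begin{equation}
\cos^2\varphi_0=0.984\pm0.019_{\rm exp}\pm0.002_{\rm th}.
\end{equation}
This replaces $0.96\pm0.02_{\rm exp}\pm0.02_{\rm th}$ \cite{Dery}. Half of
that theoretical error was due to QED. The other half was an allowance for
hadronic states, which we have treated as described above.

In conclusion, the absorptive $\kmm$ amplitude is determined at
next-to-leading order in QED by the measured $\kgg$ and Dalitz decays. The
correction accounts for about two thirds of the excess of the measured rate
over the lowest--order bound, an excess so far attributed to the dispersive
amplitude. It has to be included whenever a chiral, dispersive or lattice
calculation of $\re F$ is compared with experiment. The hadronic error on
$\re F$ is not reduced by our calculation and still dominates
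Eq.~(\ref{SM}). On the experimental side, a new measurement of $R$ with a
stated photon--energy cut would remove the remaining ambiguity in
Eq.~(\ref{ReF}).

\begin{table}[h]
\caption{Integrands of $\delta_3$ and $\delta_\mu$. Multiplying either of the
last two columns by $f$, summing, and multiplying by the step $0.5$ gives the
correction in units of $\alpha/\pi$.}
\label{tab:int}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$L_\sigma$ & $z$ & $f(z)$ & $\sigma(1-z)^2\cK$ &
$\sigma^2(1-\sigma^2/3)(1-z)^2$\\ \hline
0.5 & 0.192 & 1.145 & 0.1150 & 0.0384\\
1.0 & 0.229 & 1.176 & 0.3589 & 0.1178\\
1.5 & 0.302 & 1.240 & 0.5192 & 0.1700\\
2.0 & 0.429 & 1.363 & 0.4465 & 0.1523\\
2.5 & 0.643 & 1.608 & 0.1808 & 0.0697\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Effect of the QED corrections. Both columns include $\delta_h$ and
use the same data and the same theoretical values of $\re F$.}
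\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Lowest order in QED & This work\\ \hline
$\im F$ & $-5.20$ & $-5.292\pm0.006$\\
Lower bound on $10^5R$ & $1.191$ & $1.229\pm0.003$\\
$(\re F)^2$ from the data & $1.34\pm0.54$ & $0.47\pm0.55$\\
Upper limit on $|\re F|$ (90\% C.L.) & $1.43$ & $1.08$\\
$10^9\,\br_{\rm SM}$, large--$N_C$ sign & $7.44^{+0.41}_{-0.34}$ &
$7.65^{+0.41}_{-0.34}$\\
$10^9\,\br_{\rm SM}$, opposite sign & $6.83^{+0.26}_{-0.18}$ &
$7.04^{+0.26}_{-0.18}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
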